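\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title[Global medial structure by unzipping]{The medial structure theorem for regions in $\R^3$ by unzipping edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damon's structure theorem describes the Blum medial axis of a generic compact region in $\R^3$ by a two level graph structure, and computes the topology of the region from it. We give a short proof. The irreducible medial components are produced by repeating one move on a triangulation. The move preserves the homotopy type and lowers the number of edges lying in three triangles. The fundamental group, homology and Euler characteristic of a component are then read from one attaching word for each sheet. We also recover the characterization of contractible regions, and show that its condition on fundamental groups may be replaced by the nonvanishing of a determinant.
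\end{abstract}

\maketitle

\section*{Introduction}

Let $\Omega\subset\R^3$ be a compact connected region whose boundary $\cB$ is smooth and generic. Its Blum medial axis $M$ is the set of centers of maximal balls in $\Omega$. The region deformation retracts to $M$, but $M$ carries more than the homotopy type: its branching records the shape of $\Omega$.

In the plane this is easy to describe. The generic medial axis is a graph with vertices of valence $1$ and $3$, and it is a tree exactly when the region is a disk. In $\R^3$ the medial axis is two dimensional. Its local forms are known from the work of Yomdin \cite{Y}, Mather \cite{Ma}, and Giblin and Kimia \cite{GK}. Its global form was determined by Damon \cite[Theorem 4.1]{D}; the contractible case is also treated in \cite{D2}. Our purpose is to give a simpler proof of Damon's theorem.

\subsection*{The structure theorem}
At the top level, $M$ is cut along ``fin curves'' into ``irreducible medial components'' $M_j$, and a directed graph $\Gamma(M)$ records how they were attached. At the second level, each $M_j$ consists of compact surfaces attached to a $4$--valent graph, and a bipartite graph $\Lambda_j$ records the incidences. These graphs and their labels give the homology and fundamental group of $\Omega$. The full statement is Theorem \ref{main}.

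The proof in \cite{D} has two parts. The first sorts fin curves into three classes and cuts them by an eight step algorithm. It follows the homotopy type through an isotopy lemma and inductions with the Seifert--Van Kampen and Mayer--Vietoris theorems. We replace this by a single operation, the \emph{unzipping} of one edge of a triangulation. Its effect on links is a table with four rows (Lemma \ref{step}), and no property of a fin curve as a whole is needed. The second part of \cite{D} builds a chain of auxiliary subspaces of $M_j$ and compares two exact sequences of pairs. We put a cell structure on $M_j$ at the outset and read all of the conclusions from the attaching words (Section \ref{cells}). No result of \cite{D} is used. Along the way we obtain a sharper lower bound for the first Betti number and a linear criterion for contractibility.

\subsection*{Earlier work}
The graphs, the numerical invariants and the relators are Damon's. So are the ideas of cutting from a fin point, of presenting a sheet as a polygon, and of using Alexander duality to exclude torsion.

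Unzipping is the inverse of a Stallings fold \cite{St}. Unfolding a $2$--complex at a cut vertex of a link is a known technique in group theory; see Wilton \cite[Lemma 2.8]{W} and Louder and Wilton \cite[Section 3.1]{LW}. Splitting vertices with disconnected links to obtain a wedge appears in McCammond \cite[Theorem 3.1]{Mc}. All of our links embed in the complete graph $K_4$, so our complexes are almost simple polyhedra in the sense of Matveev \cite{Mv}, who simplifies such polyhedra by collapsing. What we add is the observation that unfolding, applied to a medial axis, stays within a list of seven links and produces Damon's decomposition.

At the second level, planarity of the sheets of an acyclic simple polyhedron goes back to Ikeda \cite{I}. When the singular set consists of circles, the retraction to a bipartite graph and the use of homology mod $2$ to bound the genus are found in G\'omez-Larra\~naga, Gonz\'alez-Acu\~na and Heil \cite{GGH}.

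\section{Decomposition of the medial axis along fin curves}\label{cut}

\subsection*{Generic local structure}
Graphs other than links are allowed loops and multiple edges (they are the ``extended graphs'' of \cite{D}). Let $\theta$ be the graph made of three arcs with the same two ends. A \emph{whisker} in a graph is an edge path $w_0w_1\dots w_n$ in which $w_0$ has valence $3$, $w_n$ has valence $1$, and the other vertices have valence $2$. We call $w_0$ its \emph{base}.

We start from the same local theory as \cite{D}. For generic $\cB$, the medial axis is a compact Whitney stratified set and a strong deformation retract of $\Omega$, and near each point it is the cone on one of the following graphs \cite{Y,Ma,GK,D1}.
\[
\begin{array}{l|l}
\text{point} & \text{link}\\ \hline
\text{smooth point} & \text{circle}\\
\text{edge point} & \text{arc}\\
Y\text{--branch point} & \theta\\
6\text{--junction point} & K_4\\
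\text{fin point} & \text{circle with a whisker}
\end{array}
\]
A compact Whitney stratified set has a triangulation compatible with its strata \cite{Go}, and we fix any one for $M$. The link $\lk(x)$ of a vertex $x$ is a subdivision of the graph listed for $x$, since its branch points, ends and arcs correspond to the germs at $x$ of $Y$--branch curves, edge curves and sheets. At a fin point the whisker corresponds to the \emph{fin sheet}.

We shall use two standard facts about finite CW--complexes \cite[Propositions 0.17 and 0.18]{H}.
\begin{enumerate}
\item[(H1)] Contracting disjoint subtrees of the $1$--skeleton, each to a point, is a homotopy equivalence.
\item[(H2)] Changing attaching maps of cells by a homotopy preserves the homotopy type.
\end{enumerate}

\subsection*{Unzipping an edge}
Two more kinds of vertex will arise. The link of a \emph{crossing} is $\theta$ with a whisker based in the interior of one of its three arcs. The link of a \emph{pinch} is the disjoint union of a circle and an arc. A finite simplicial $2$--complex is \emph{admissible} if each vertex is of one of these seven kinds and at most one vertex is a crossing. In particular $M$ is admissible.

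The number of triangles containing an edge $xy$ equals the valence of $y$ in $\lk(x)$, and also the valence of $x$ in $\lk(y)$. When this number is $3$ we call $xy$ a \emph{triple edge}.

\begin{Definition}
Let $K$ be admissible. Let $x$ be its crossing if it has one, and otherwise any fin point. Let $w_0w_1\dots w_n$ be the whisker in $\lk(x)$, and put $y=w_0$. Take a new vertex $x'$ and replace each triangle $xw_{i-1}w_i$ by $x'w_{i-1}w_i$, for $1\le i\le n$. The complex $K'$ formed by the resulting triangles and their faces is obtained from $K$ by \emph{unzipping} $xy$.
\end{Definition}

\begin{Lemma}[Unzipping lemma]\label{step}
The complex $K'$ is admissible and has one triple edge fewer than $K$. The simplicial map $K'\to K$ which identifies $x'$ with $x$ is a homotopy equivalence.
\end{Lemma}

\begin{proof}
For $i\ge1$, every triangle containing $xw_i$ is among those replaced. So $xw_i$ is merely renamed $x'w_i$, and $x$ is renamed $x'$ in $\lk(w_i)$. The triple edge $xy$ gives way to $xy$, now in two triangles, and $x'y$, in one. This proves the count, and shows that only the links of $x$, $x'$ and $y$ need to be examined.

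The link of $x'$ is an arc. The link of $x$ loses its whisker and becomes a circle or $\theta$. In $\lk(y)$ the vertex $x$ has valence $3$, and $y$ is not a crossing. Hence $\lk(y)$ is $\theta$, $K_4$, or a circle with a whisker. It changes by having the edge $xw_1$ detached from $x$ and given the free end $x'$. The possibilities are as follows.
\[
\begin{array}{l|l|l|l}
\lk(y)\text{ in }K & \text{edge detached} & \lk(y)\text{ in }K' & y\text{ becomes}\\ \hline
\theta & \text{any} & \text{circle with a whisker} & \text{a fin point}\\
K_4 & \text{any} & \theta\text{ with a whisker} & \text{a crossing}\\
\text{circle with a whisker} & \text{on the circle} & \text{arc} & \text{an edge point}\\
\text{circle with a whisker} & \text{on the whisker} & \text{circle}\sqcup\text{arc} & \text{a pinch}
\end{array}
\]
In the first two rows the detached arc is the new whisker; removing one arc from $\theta$ leaves a circle, and removing one from $K_4$ leaves $\theta$. In the last two rows we open the circle or separate the whisker. Only $y$ can be a crossing of $K'$, so $K'$ is admissible.

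Finally, $K'\to K$ folds the arc $xy\cup x'y$ onto the edge $xy$, and is a bijection between their complements. It therefore induces a homeomorphism $K'/(xy\cup x'y)\to K/xy$. By (H1) it is a homotopy equivalence.
\end{proof}

\subsection*{The irreducible medial components}
Starting from $M$, unzip edges as long as possible, choosing the fin points in any way. By Lemma \ref{step} the process stops. It leaves an admissible complex $P\simeq M$ with no fin points and no crossing. Split each pinch $p$ of $P$ into two vertices: $p^-$, whose link is the arc, and $p^+$, whose link is the circle. Call the resulting complex $N$.

\begin{Definition}
The connected components $M_1,\dots,M_r$ of $N$ are the \emph{irreducible medial components} of $M$.
\end{Definition}

Every link in $M_j$ is a circle, an arc, $\theta$ or $K_4$. Each triangle of $M$ belongs to exactly one $M_j$, and reversing the splittings and unzippings recovers $M$.

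\begin{Remark}\label{compare}
These are the components of \cite[Section 1]{D}. In the first two rows of the table, the new whisker at $y$ continues the sheet just freed. So a run of unzippings cuts the fin sheet along its fin curve, and smooths the other two sheets into one. It passes each $6$--junction by way of a crossing, leaving a $Y$--branch point behind. The third row is the end of an ``inessential'' fin curve. The fourth row, with the splitting of the pinch, is the end of an ``essential'' one. A run may also be interrupted at any $Y$--branch point.

Thus the cuts described in \cite{D} are runs of unzippings, in a triangulation having their endpoints as vertices, and the algorithm there is a rule for ordering the runs. Different orders may give different components, as Damon's examples show. Everything below holds for every order.
\end{Remark}

\section{The top level graph and the homotopy type}

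The \emph{top level graph} $\Gamma(M)$ has a vertex for each $M_j$. For each pinch $p$ it has an edge, directed from the component containing the edge point $p^-$ to the component containing the smooth point $p^+$.

To define the \emph{simplified medial axis} $\widehat M$, choose a short arc $\alpha_p^-$ in the edge curve starting at $p^-$, and a short arc $\alpha_p^+$ of smooth points starting at $p^+$. Take these arcs disjoint, and make them subcomplexes by subdividing. Then $\widehat M$ is obtained from $N$ by identifying $\alpha_p^-$ with $\alpha_p^+$ for every $p$. Each edge of $\Gamma(M)$ so represents the attaching of an edge segment of one component to a sheet of another (or the same) component, along a fin curve which meets no $6$--junction.

\begin{Proposition}\label{wedge}
The graph $\Gamma(M)$ is connected, and
\[
\Omega\;\simeq\;M\;\simeq\;\widehat M\;\simeq\;\Gamma(M)\vee M_1\vee\dots\vee M_r .
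\]
Hence $\pi_1(\Omega)$ is the free product of the fundamental groups of the summands, and the reduced homology of $\Omega$, with any coefficients, is the direct sum of theirs.
\end{Proposition}

\begin{proof}
Form $N^+$ from $N$ by adding an edge $\eta_p$ from $p^-$ to $p^+$ for each pinch. Contracting the $\eta_p$ gives $P$. Contracting the arcs $\alpha_p^-\cup\eta_p\cup\alpha_p^+$ gives the same space as contracting the fin curves of $\widehat M$. By (H1), $M\simeq N^+\simeq\widehat M$. In particular $N^+$ is connected, and so is $\Gamma(M)$.

By (H2), we may slide all ends of the $\eta_p$ lying in $M_j$ to one vertex of $M_j$. We obtain $\Gamma(M)$ with $M_j$ attached at its $j$--th vertex. Contracting a maximal tree of $\Gamma(M)$ gives the wedge.
\end{proof}

\section{Sheet structure of irreducible medial components}\label{sheets}

The \emph{$Y$--network} $\cY_j$ of $M_j$ is the union of its triple edges.

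\begin{Lemma}\label{surf}
Each component of $\cY_j$ is a circle or a $4$--valent graph whose vertices are $6$--junction points. The space $M_j$ is obtained from $\cY_j$ and finitely many compact connected surfaces by attaching some of their boundary circles along closed edge paths in $\cY_j$. The remaining boundary circles are the edge curves of $M_j$.
\end{Lemma}

\begin{proof}
The number of triple edges at a vertex is the number of trivalent vertices in its link. This is $2$ for $\theta$, $4$ for $K_4$, and $0$ otherwise, which gives the first assertion.

Take the triangles of $M_j$ apart, and reglue them along just those edges which lie in exactly two triangles. Sides are glued in pairs, so the result is a compact surface mapping onto $M_j$. Its vertices over a vertex $p$ correspond to the pieces of $\lk(p)$ cut at its trivalent vertices. For $p\notin\cY_j$ there is one piece, so the map is bijective over $M_j\setminus\cY_j$. For $p\in\cY_j$ all pieces are arcs, so the preimage of $\cY_j$ lies in the boundary.

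Two consecutive boundary edges correspond to the two ends of one piece. As no link has a whisker, these ends both have valence $1$ or both have valence $3$ in the link. Thus a boundary circle either is an edge curve disjoint from $\cY_j$, or runs entirely along triple edges.
\end{proof}

These surfaces are the \emph{medial sheets} $S_{jk}$. The \emph{second level graph} $\Lambda_j$ has an \emph{$S$--vertex} for each sheet and a \emph{$Y$--node} for each component $\cY_{jm}$ of $\cY_j$. It has an edge from $S_{jk}$ to $\cY_{jm}$ for each boundary circle of $S_{jk}$ attached to $\cY_{jm}$. It is connected because $M_j$ is.

\subsection*{Numerical data}
Let $S_{jk}$ have $e_{jk}$ edge curves. Its \emph{weighted genus} $\tilde g_{jk}$ is twice its genus if it is orientable, and its number of crosscaps if not. Put $q_{jk}=\tilde g_{jk}+\max(e_{jk}-1,0)$. Let $v_{jm}$ be the number of $6$--junction points in $\cY_{jm}$. We use the notation of \cite{D}:
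\[
\begin{array}{l|l}
s_j,\ c_j & \text{numbers of $S$--vertices and of $Y$--nodes}\\
\lambda_j & \text{first Betti number of }\Lambda_j\\
v_j,\ e_j,\ G_j,\ q_j & \text{sums of the }v_{jm},\ e_{jk},\ \tilde g_{jk},\ q_{jk}\\
s_{0j} & \text{number of sheets without edge curves}\\
s_{0o,j},\ s_{0n,j} & \text{numbers of these which are orientable, nonorientable}\\
Q_j & \lambda_j+v_j+c_j+q_j
\end{array}
\]
Directly from the definitions,
\begin{equation}\label{q}
q_j=G_j+e_j-(s_j-s_{0j}).
\end{equation}

\subsection*{Attaching words}
Consider a sheet $S$ of weighted genus $\tilde g$, with attached boundary circles $C_1,\dots,C_\ell$ and edge curves $E_1,\dots,E_e$. Mark a point on each of these circles, choosing it over a vertex of $\cY_j$ in the case of $C_i$. By the classification of compact surfaces \cite[Chapter I]{Ms}, $S$ has a cell structure of the following form. The vertices are the marked points and one interior point. The edges are the boundary circles, loops $a_1,\dots,a_{\tilde g}$ at the interior point, and arcs $t_i$ and $u_i$ from it to the marked points of $C_i$ and $E_i$. There is one $2$--cell, attached along
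\begin{equation}\label{polygon}
\prod_{i=1}^{\ell}t_iC_it_i^{-1}\;\prod_{i=1}^{e}u_iE_iu_i^{-1}\;\;W^{-1}.
\end{equation}
Here $W=[a_1,a_2]\cdots[a_{\tilde g-1},a_{\tilde g}]$ if $S$ is orientable, and $W=a_1^2\cdots a_{\tilde g}^2$ if not. We identify the $t_i$ with the edges of $\Lambda_j$ at $S$.

Now let $Z_j$ be the graph $\Lambda_j$ with the following loops added.
\begin{itemize}
\item At the $S$--vertex of $S_{jk}$, add $q_{jk}$ loops, named $a_1,\dots,a_{\tilde g}$ and $E_1,\dots,E_{e-1}$.
\item At the node of $\cY_{jm}$, add the bouquet obtained by contracting a maximal tree of $\cY_{jm}$. It has $v_{jm}+1$ loops, since $\cY_{jm}$ is a circle or has $v_{jm}$ vertices and $2v_{jm}$ edges.
\end{itemize}
Then $\pi_1(Z_j)$ is a free group $F_{Q_j}$ of rank $Q_j$. A basis consists of the $\lambda_j$ edges outside a maximal tree of $\Lambda_j$, the $v_j+c_j$ loops from the $Y$--network, and the $q_j$ loops from the sheets.

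The attaching map of $C_i$ reads a word, again denoted $C_i$, in the loops at a $Y$--node. So each sheet $S_{jk}$ without edge curves defines a closed path in $Z_j$,
\begin{equation}\label{rel}
r_{jk}=\prod_{i=1}^{\ell}t_iC_it_i^{-1}\;\;W^{-1}.
\end{equation}
Deleting the edges of the maximal tree makes it an element of $F_{Q_j}$. The \emph{algebraic attaching homomorphism}
\[
\Psi_j\colon\Z^{s_{0j}}\longrightarrow H_1(Z_j)=\Z^{Q_j}
\]
sends the basis element for $S_{jk}$ to the homology class of $r_{jk}$.

\subsection*{Topological invariants}

\begin{Thm}\label{comp}
Each irreducible medial component $M_j$ has the following properties.
\begin{enumerate}
\item Its integral homology is torsion free.
\item $\pi_1(M_j)$ is the quotient of $F_{Q_j}$ by the normal closure of the $r_{jk}$.
\item $H_2(M_j)\cong\ker\Psi_j$ and $H_1(M_j)\cong\coker\Psi_j$.
\item Its reduced Euler characteristic is
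\begin{equation}\label{euler}
\tilde\chi(M_j)=s_{0j}-Q_j=s_j-(e_j+v_j+c_j+G_j+\lambda_j).
\end{equation}
\item There is a map $M_j\to\Lambda_j$ which is surjective on $\pi_1$.
\item $\rk H_2(M_j)\le s_{0o,j}$ and $\lambda_j+q_j\le\rk H_1(M_j)\le Q_j-s_{0n,j}$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Alexander duality, a compact locally contractible subset of $\R^3$ has torsion free homology \cite[Section 3.3]{H}. This applies to $\Omega$. By Proposition \ref{wedge}, $H_*(M_j)$ is a summand of $H_*(\Omega)$, which gives (1). The other parts are proved in Section \ref{cells}.
\end{proof}

The lower bound in (6) is given in \cite{D} without the term $\lambda_j$.

\begin{Corollary}\label{acyclic}
If $H_1(M_j)=0$, then $\Lambda_j$ is a tree, and each sheet has genus $0$ and at most one edge curve. If also $H_2(M_j)=0$, then the Euler relation holds:
\begin{equation}\label{eulerrel}
s_j-e_j=v_j+c_j.
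\end{equation}
\end{Corollary}

\begin{proof}
By (6), $\lambda_j$ and all the $q_{jk}$ vanish. For the second assertion, put $\tilde\chi(M_j)=G_j=\lambda_j=0$ in \eqref{euler}.
\end{proof}

To pass to $\Omega$, we drop the index $j$ to denote a sum over all components. Put $\Psi=\bigoplus_j\Psi_j$, and let $\beta_1$ be the first Betti number of $\Gamma(M)$. Adding the formulas of Theorem \ref{comp} by means of Proposition \ref{wedge} gives the following.

\begin{Corollary}\label{global}
We have $H_2(\Omega)\cong\ker\Psi$ and $H_1(\Omega)\cong\coker\Psi\oplus\Z^{\beta_1}$, and both groups are free. Moreover
\begin{gather*}
\rk H_2(\Omega)\le s_{0o},\qquad \beta_1+\lambda+q\le\rk H_1(\Omega)\le\beta_1+Q-s_{0n},\\
\tilde\chi(\Omega)=s-(e+v+c+G+\lambda+\beta_1).
\end{gather*}
\end{Corollary}

\section{General structure theorem}

We now assemble the statement of \cite[Theorem 4.1]{D}.

\begin{Thm}[Damon's structure theorem]\label{main}
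Let $M$ be the Blum medial axis of a compact connected region $\Omega\subset\R^3$ with generic smooth boundary. Cutting along fin curves as in Section \ref{cut}, in any order, terminates and yields a two level graph structure with these properties.
\begin{enumerate}
\item The vertices of the directed graph $\Gamma(M)$ are the irreducible medial components $M_j$. An edge from $M_i$ to $M_j$ represents the attaching of an edge segment of $M_i$ to $M_j$ along a fin curve. The space $\widehat M$ so assembled is homotopy equivalent to $\Omega$, to $M$, and to $\Gamma(M)\vee\bigvee_jM_j$.
\item Each $M_j$ has a bipartite graph $\Lambda_j$. Its $S$--vertices are the medial sheets, its $Y$--nodes are the components of the $Y$--network, and its edges are the boundary circles by which the former are attached to the latter.
\item The sheets are compact surfaces, possibly nonorientable. Each component of the $Y$--network is a $4$--valent graph, where we allow a circle without vertices.
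\item An $S$--vertex is labelled by the genus, orientability and number of edge curves of its sheet. A $Y$--node is labelled by its $4$--valent graph, and an edge by the attaching map of its circle.
\item The numerical invariants of $\Lambda_j$ and of its labels satisfy \eqref{euler}.
\item The group $\pi_1(M_j)$ has a presentation with $Q_j$ generators and the $s_{0j}$ relators \eqref{rel}. The groups $H_2(M_j)$ and $H_1(M_j)$ are torsion free, and are the kernel and cokernel of $\Psi_j$.
\end{enumerate}
\end{Thm}

\begin{proof}
Termination follows from Lemma \ref{step}, and (1) is Proposition \ref{wedge}. Lemma \ref{surf} gives (2)--(4), and Theorem \ref{comp} gives (5) and (6).
\end{proof}

\begin{Example}
We recompute an example from \cite[Section 4]{D}. Take an annulus, and attach to each of its boundary circles a disk and an annular rim having one edge curve. Then $s=5$, $e=c=2$ and $v=G=\lambda=0$, so $\tilde\chi=1$. With suitable orientations, the relators of the first disk, the middle annulus and the second disk are $y_1$, $y_1y_2$ and $y_2$, in the free group on the two $Y$--circles. Hence $\pi_1$ is trivial and $H_2\cong\Z$.
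\end{Example}

\section{Structure theorem in the contractible case}

Suppose that
\begin{enumerate}
\item[$(*)$] $\Gamma(M)$ and all $\Lambda_j$ are trees, every sheet is a disk with holes having at most one edge curve, and every $M_j$ satisfies \eqref{eulerrel}.
\end{enumerate}
Then $\lambda_j=q_j=0$ and $s_{0j}=s_j-e_j=v_j+c_j=Q_j$. So each $\Psi_j$ is a square matrix; an empty one has determinant $1$. The equivalence of (1) and (2) below is the characterization in \cite[Section 5]{D}.

\begin{Thm}\label{contr}
The following are equivalent.
\begin{enumerate}
\item $\Omega$ is contractible.
\item Condition $(*)$ holds, and for each $j$ the $r_{jk}$ normally generate $F_{Q_j}$.
\item Condition $(*)$ holds, and $\det\Psi_j\ne0$ for each $j$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume (1). Then $\Gamma(M)$ and the $M_j$ are retracts of a contractible wedge, so they are contractible. No sheet is a closed surface, since it would be the whole of some $M_j$. Corollary \ref{acyclic} now gives $(*)$, and Theorem \ref{comp}(2) gives the rest of (2).

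If (2) holds, each $\Psi_j$ is onto, and (3) follows.

Assume (3). Then $H_2(M_j)=0$, and $H_1(M_j)$ is both finite and torsion free. So $\Omega$ is acyclic by Proposition \ref{wedge}. Lefschetz duality gives $H_1(\Omega,\cB)=H_2(\Omega,\cB)=0$. Thus $\cB$ is connected with $H_1(\cB)=0$, and is a sphere. Applying the Seifert--Van Kampen theorem to $S^3$ cut along $\cB$, we see that $\pi_1(\Omega)$ is a free factor of the trivial group. By the Hurewicz and Whitehead theorems, $\Omega$ is contractible.
\end{proof}

\begin{Remark}
The ``fundamental group condition'' of \cite{D} is worded as saying that the $r_{jk}$ generate $F_{Q_j}$. It is derived there from the triviality of the quotient by their normal closure, and is used only to recover that triviality. We have therefore stated it as normal generation, and we make no claim that the $r_{jk}$ generate $F_{Q_j}$ as a group.
\end{Remark}

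\section{Fundamental group and homology from a cell structure}\label{cells}

It remains to prove parts (2)--(6) of Theorem \ref{comp}.

\begin{Proposition}\label{model}
$M_j$ is homotopy equivalent to the complex $X_j$ obtained by attaching a $2$--cell to $Z_j$ along each $r_{jk}$.
\end{Proposition}

\begin{proof}
By Lemma \ref{surf}, the graph $\cY_j$ and the cell structures \eqref{polygon} make $M_j$ a CW--complex with one $2$--cell per sheet. If a sheet has $e>0$ edge curves, then $E_e$ occurs once in its attaching word and in no other. Collapse the $2$--cell from this free edge, removing both. Then contract all the arcs $u_i$, and the chosen maximal tree in each $\cY_{jm}$, using (H1). The $1$--skeleton becomes $Z_j$, and the surviving $2$--cells are attached along the words \eqref{rel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}, parts {\rm(2)--(6)}]
Part (2) is the usual presentation of $\pi_1(X_j)$. The cellular boundary map of $X_j$, viewed as a map into the group $H_1(Z_j)$ of $1$--cycles, is $\Psi_j$. This gives (3), and also $\tilde\chi(M_j)=s_{0j}-Q_j$. Substituting \eqref{q} gives (4).

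Retract $Z_j$ onto $\Lambda_j$ by contracting the added loops. The word $r_{jk}$ goes to $\prod t_it_i^{-1}$, which is null homotopic. So the retraction extends over $X_j$, which gives (5).

For (6), write $H_1(Z_j)=\Z^{\lambda_j}\oplus\Z^{v_j+c_j}\oplus\Z^{q_j}$. By \eqref{rel},
\[
[r_{jk}]=\Big(0,\ \sum_i[C_i],\ -[W]\Big),\qquad
[W]=\begin{cases}0&\text{if $S_{jk}$ is orientable,}\\ 2(a_1+\dots+a_{\tilde g})&\text{if not.}\end{cases}
\]
Distinct sheets have distinct loops $a_i$. So an element of $\ker\Psi_j$ has coefficient $0$ on every nonorientable sheet, and $\rk H_2(M_j)\le s_{0o,j}$. It follows that
\[
\rk H_1(M_j)=\rk H_2(M_j)+Q_j-s_{0j}\le Q_j-s_{0n,j}.
\]
Finally, the first and third coordinates of every $[r_{jk}]$ are even. Hence $\coker\Psi_j$ maps onto $(\Z/2)^{\lambda_j+q_j}$. By (1) this cokernel is free, so its rank is at least $\lambda_j+q_j$.
\end{proof}

\section{Discussion and remaining questions}

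\begin{enumerate}
\item The decomposition, the cell structure and parts (2)--(5) of Theorem \ref{comp} use only the list of five links. They hold for any finite connected complex with those links. The embedding in $\R^3$ enters only in excluding torsion, and hence in the lower bound of Theorem \ref{comp}(6) and in Theorem \ref{contr}.
\item The number of unzippings is at most the number of triple edges of $M$. Given a triangulation, Theorem \ref{contr}(3) then decides contractibility by counting and by evaluating determinants.
\item Two questions raised in \cite{D} are not addressed by this proof: which labelled graphs come from regions in $\R^3$, and whether the operations on fin curves can be realized by deforming the region.
\end{enumerate}

\end{document}
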